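\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\sn}{\mathbb S^{N-1}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}

\title{Optimal decay rates for nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponential decay rate of each component of the finite energy solutions to a nonlinear Schr\"odinger system, for any number of equations and any coupling matrix. The rate is given by a shortest path formula on the graph of attractive interactions. This corrects and sharpens a theorem of Angeles, Clapp and Salda\~na. We also prove an endpoint estimate, with power and logarithmic factors, which is attained by every positive solution of a cooperative system. For competitive systems with potentials that are constant near infinity, in dimension at least two, we show that each component of each solution either has one of two explicit decay rates or has compact support.
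\end{abstract}

\section{Introduction}

We study the behavior at infinity of the solutions $\bu=(u_1,\ldots,u_\ell)$ to
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+V_i(x)u_i=\displaystyle\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i=:f_i,\\
u_i\in H^1(\rn),\qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Throughout, $N\ge1$, $p>1$, $p\le\frac N{N-2}$ if $N\ge3$, $(\beta_{ij})$ is any real matrix, and each $V_i\in L^\infty_{\rm loc}(\rn)$ is bounded below. Solutions are understood in the sense of distributions and may change sign. Such systems describe standing waves in mixtures of condensates, where $\beta_{ij}>0$ represents attraction and $\beta_{ij}<0$ repulsion. We call \eqref{sys} \emph{cooperative} if $\beta_{ij}\ge0$ for all $i\ne j$, and \emph{competitive} if $\beta_{ij}<0$ for all $i\ne j$. The \emph{decay exponent} of a bounded function $w$ is
\[
\mu(w):=\sup\{\alpha\ge0:\ \e^{\alpha|x|}w\text{ is bounded}\}\in[0,\infty].
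\]

Angeles, Clapp and Salda\~na \cite{ACS} proved that the solutions decay exponentially when $p$ is subcritical and the $V_i$ are bounded and H\"older continuous, with $V_i\ge\sigma_i>0$ outside a ball. Their Theorem 1.1 (we refer to the arXiv version) states that $\mu(u_i)\ge\sqrt{\sigma_i}$ for each $i$, and that $|u_i|\le C\e^{-|x|}$ if all $V_i\equiv1$. The first assertion needs a correction when $p<2$. Set
\[
\kappa:=\frac p{2-p}\quad\text{if }p<2,\qquad\kappa:=\infty\quad\text{if }p\ge2.
\]
Let $p<2$, $\ell=2$ and $\beta_{21}>0$. The functions $u_1:=\exp(-\sqrt{1+|x|^2})$ and $u_2:=u_1^\kappa$ solve \eqref{sys} with the potentials $V_i:=(\Delta u_i+f_i)/u_i$. These are bounded and Lipschitz, and $V_1\to1$, $V_2\to\kappa^2+\beta_{21}$ at infinity. So one may take $\sigma_2>\kappa^2$, although $\mu(u_2)=\kappa$.

Thus, a slowly decaying component slows down those that it attracts, and these may slow down others. Fix $\sigma_1,\ldots,\sigma_\ell>0$, write $k_i:=\sqrt{\sigma_i}$, and define $\gamma_i:=k_i$ if $p\ge2$ and
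\begin{equation}\label{gamma}
\gamma_i:=\min\big\{\kappa^mk_{j_0}:\ m\ge0,\ j_m=i,\ \beta_{j_aj_{a-1}}>0\text{ for }a=1,\ldots,m\big\}\qquad\text{if }p<2.
\end{equation}
In both cases $\gamma_i=\min\{k_i,\ \min_{j:\beta_{ij}>0}\kappa\gamma_j\}$. We use the following hypotheses, each of which implies the previous one. They are required for every $i$, and $\eta\ge0$ denotes a continuous, nonincreasing, integrable function on $[0,\infty)$.
\begin{itemize}
\item[$(H_1)$] For each $\eps>0$ there is $R$ such that $\int(|\nabla\phi|^2+V_i\phi^2)\ge(\sigma_i-\eps)\int\phi^2$ for all $\phi\in C_c^\infty(\{|x|>R\})$.
\item[$(H_2)$] $V_i(x)\ge\sigma_i-\eta(|x|)$ for large $|x|$.
\item[$(H_3)$] $|V_i(x)-\sigma_i|\le\eta(|x|)$ for large $|x|$.
\item[$(H_4)$] $V_i(x)=\sigma_i$ for large $|x|$.
\end{itemize}
By Persson's formula, $(H_1)$ says that the essential spectrum of $-\Delta+V_i$ lies in $[\sigma_i,\infty)$. Our main theorem identifies $\gamma_i$ as the optimal exponent for all values of the parameters.

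\begin{theorem}\label{thm1}
\begin{itemize}
\item[$(a)$] Assume $(H_1)$. Then every solution of \eqref{sys} is bounded and satisfies $\mu(u_i)\ge\gamma_i$ for all $i$.
\item[$(b)$] Given $N$, $p$, $(\beta_{ij})$, $(\sigma_j)$, an index $i$ and $\eps>0$, there are bounded H\"older continuous potentials, with $V_j\ge\sigma_j$ outside a ball for all $j$, and a solution of \eqref{sys} with $\mu(u_i)<\gamma_i+\eps$.
\end{itemize}
\end{theorem}

Hence the rates stated in \cite{ACS} are valid for all potentials and solutions if and only if $k_i\le\kappa k_j$ whenever $\beta_{ij}>0$. This includes the case $V_i\equiv1$, which is the one used in the application given there.

Next we reach the endpoint. For $r\ge1$ let $\Gamma_i(r):=r^{-\frac{N-1}2}\e^{-k_ir}$, and let $J_i:=\{j:\beta_{ij}>0,\ \kappa\gamma_j=\gamma_i\}$. Note that $\gamma_j<\gamma_i$ for $j\in J_i$, and that $J_i=\emptyset$ if $p\ge2$. By induction on the size of $\gamma_i$, define $\Phi_i:=\Gamma_i$ if $J_i=\emptyset$ and, otherwise,
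\begin{equation}\label{Phi}
\Phi_i(r):=\Gamma_i(r)\Big(1+\sum_{j\in J_i}\int_1^r\Phi_j^p\,\Gamma_i^{p-2}\dd s\Big)^{\frac1{2-p}}.
\end{equation}
Each $\Phi_i$ is asymptotic to $Cr^{a}(\log r)^{b}\e^{-\gamma_ir}$ for some $a\in\R$ and $b\ge0$; see Lemma \ref{profile} and Examples \ref{ex}.

\begin{theorem}\label{thm2}
Let $\bu$ be a solution of \eqref{sys}.
\begin{itemize}
\item[$(a)$] If $(H_2)$ holds, then $|u_i(x)|\le C\Phi_i(|x|)$ for all $|x|\ge1$ and all $i$.
\item[$(b)$] If $(H_3)$ holds, the system is cooperative and all components are positive near infinity, then there are continuous functions $\Theta_i:\sn\to(0,\infty)$ such that
\[
\lim_{r\to\infty}\frac{u_i(r\theta)}{\Phi_i(r)}=\Theta_i(\theta)\qquad\text{uniformly in }\theta\in\sn.
\]
\end{itemize}
\end{theorem}

In particular, whenever the rates in \cite{ACS} are valid and there is no resonance $k_i=\kappa k_j$ with $\beta_{ij}>0$, they improve to $|u_i|\le C|x|^{-\frac{N-1}2}\e^{-\sqrt{\sigma_i}|x|}$.

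Our last result gives lower bounds with no assumption on the sign or the symmetry of the solution.

\begin{theorem}\label{thm3}
Let $N\ge2$ and assume $(H_4)$. Let $\bu\not\equiv0$ solve \eqref{sys} and set $\mu_*:=\min_i\mu(u_i)$.
\begin{itemize}
\item[$(a)$] $\mu_*\in\{k_1,\ldots,k_\ell\}$, and $r^{\frac{N-1}2}\e^{\mu_*r}\bu(r\theta)$ converges uniformly on $\sn$ to a real analytic function $\bA=(A_1,\ldots,A_\ell)\not\equiv0$.
\item[$(b)$] If $u_i\not\equiv0$ and either $p\ge2$ or $\mu(u_i)<\kappa\mu_*$, then $\mu(u_i)=k_i$, and $u_i(r\theta)/\Gamma_i(r)$ converges uniformly to a nontrivial real analytic function.
\item[$(c)$] Let $p<2$ and $\mu(u_i)>\kappa\mu_*$. If $\beta_{ij}<0$ for all $j\ne i$, or if $\sum_j\beta_{ij}|A_j|^p$ has no zeros on $\sn$, then $u_i$ has compact support.
\end{itemize}
\end{theorem}

So, in a competitive system with $p<2$, each component has exponent $k_i$, or has exponent $\kappa\mu_*$, or has compact support. If $k_i>\kappa\mu_*$, only the last alternative is compatible with Theorem \ref{thm1}, however weak the repulsion is.

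The closest earlier results that we know concern positive solutions of cooperative systems of two equations. For potentials that approach their limits from below, with $k_1\le k_2$, Ikoma and Miyamoto \cite[Lemma 3.1]{IM} found the exponents $k_1$ and $\min\{k_2,\kappa k_1\}$. The factor $\kappa$ is therefore due to them, and their lemma already conflicts with the rates in \cite{ACS}. Deng, He and Zhong \cite[Section 5]{DHZ} gave sharp decay estimates for two positive components with more general power nonlinearities, and Theorem \ref{thm2} overlaps with their work in that case. For competitive systems, dead cores were found by Guo and Zhang \cite{GZ} for certain multi-peak solutions, and by Tavares, Verzini and Yu \cite{TVY} under strong competition. Theorem \ref{thm3}$(c)$ concerns arbitrary solutions and couplings of any strength. Parts $(a)$ and $(b)$ of that theorem rest on classical linear techniques \cite{GNN,Ho,Ka}.

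There are two main difficulties. The first is in Theorem \ref{thm1}$(b)$ for mixed couplings: a member of the optimal chain in \eqref{gamma} may be repelled, and even annihilated, by an earlier and much larger member. We use potentials that oscillate on a logarithmic scale, so that the members of the chain take turns at being the largest. The second is in Theorem \ref{thm3}$(c)$: the repulsion degenerates on the nodal set of the dominant components, so the usual dead core barriers do not apply. We use instead a doubling property of $|\bu|$ that is uniform at infinity.

Section \ref{sec2} contains the proofs of Theorems \ref{thm1}$(a)$ and \ref{thm2}. Theorem \ref{thm1}$(b)$ is proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}, which ends with some examples and two open questions. The dead core lemma is in the appendix.

\section{Exponential decay}\label{sec2}

We write $r=|x|$, $t^\pm=\max\{\pm t,0\}$, and $B_s(x)$ for the ball of radius $s$ centered at $x$. Kato's inequality gives, for any solution,
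\begin{equation}\label{kato}
-\Delta|u_i|+V_i|u_i|\le\sum_j\beta_{ij}|u_j|^p|u_i|^{p-1}.
\end{equation}

\begin{lemma}\label{bounded}
Every solution is bounded, tends to zero at infinity, and belongs to $W^{2,s}_{\rm loc}$ for all $s<\infty$. Moreover, $\sup_{B_1(x)}|\bu|\le C\|\bu\|_{L^2(B_2(x))}$ for all $x$.
\end{lemma}

\begin{proof}
By \eqref{kato}, $W:=\sum_i|u_i|\in H^1(\rn)$ satisfies $-\Delta W\le C(1+W^{2p-2})W$. If $N\ge3$, then $W^{2p-2}\in L^{N/2}+L^\infty$, and the Brezis--Kato iteration \cite{BK}, which applies to nonnegative subsolutions, gives $W\in L^s(\rn)$ for $2\le s<\infty$. If $N\le2$, this is Sobolev's inequality. The local estimate for subsolutions \cite[Theorem 8.17]{GT} shows that $W$ is bounded. Then $-\Delta W\le CW$, and the same estimate gives the stated inequality, and hence $\bu\to0$. Finally, $\Delta u_i\in L^\infty_{\rm loc}$.
\end{proof}

The next proof is a bootstrap based on Agmon's weighted estimate \cite{Ag}.

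\begin{proof}[Proof of Theorem \ref{thm1}$(a)$]
For a Lipschitz function $\phi$ with compact support,
\[
\int\big(|\nabla(\phi u_i)|^2+V_i\phi^2u_i^2\big)=\int|\nabla\phi|^2u_i^2+\int\phi^2u_if_i.
\]
Let $0<\alpha<k_i$ and $\phi_n:=\chi\,\e^{\alpha\min\{r,n\}}$, where $\chi$ is a cutoff with $\chi=0$ for $r\le R$ and $\chi=1$ for $r\ge R+1$. Apply the identity to $\phi_n$ times a cutoff at infinity, use $(H_1)$, and remove the latter cutoff. For $R$ large we get
\begin{equation}\label{agmon}
\frac{\sigma_i-\alpha^2}2\int\phi_n^2u_i^2\le C+\sum_j\beta_{ij}^+\int\phi_n^2|u_j|^p|u_i|^p,
\end{equation}
with $C$ independent of $n$. First take $\alpha<\min_jk_j$ and sum over $i$. Since $|u_j|^p|u_i|^p\le|\bu|^{2p}$ and $\bu\to0$, the last term is absorbed if $R$ is large. So $\e^{\alpha r}\bu\in L^2$, and $\mu_i:=\mu(u_i)>0$ for all $i$ by Lemma \ref{bounded}.

Suppose now that $\mu_i<k_i$ and that $p\mu_j>(2-p)\mu_i$ for every $j$ with $\beta_{ij}>0$. Choose $\alpha\in(\mu_i,k_i)$ such that $2\alpha<p\mu_j+p\mu_i$ and $\alpha<p\mu_j+(p-1)\mu_i$ for these $j$. Then $\e^{\alpha r}u_i\in L^2$ by \eqref{agmon}, and $-\Delta|u_i|\le C|u_i|+C\e^{-\alpha r}$ by \eqref{kato}. The local estimate for subsolutions gives $|u_i|\le C\e^{-\alpha r}$, which is impossible.

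Consequently, either $\mu_i\ge k_i$, or $p<2$ and $\mu_i\ge\kappa\mu_j$ for some $j$ with $\beta_{ij}>0$. If $\mu_i<\gamma_i$ for some $i$, take such an index with $\mu_i$ minimal. The second alternative holds, and $\mu_j<\mu_i$. Hence $\mu_j\ge\gamma_j$ and $\mu_i\ge\kappa\gamma_j\ge\gamma_i$, a contradiction.
\end{proof}

For the endpoint, fix $i$ and write $k,\gamma,\Gamma,\Phi$ for $k_i,\gamma_i,\Gamma_i,\Phi_i$. Let $L_\pm:=-\Delta+k^2\pm\eta(r)$. If $q$ is integrable at infinity, the equation $y''=(k^2+q)y$ has solutions with $y\sim\e^{\pm kr}$ and $y'\sim\pm k\e^{\pm kr}$; see \cite[Chapter 3, Theorem 8.1]{CL}. Substituting $y=r^{\frac{N-1}2}v$, we see that, for $L=L_+$ or $L=L_-$, the equation $Lv=0$ has radial solutions
\[
K\sim\Gamma,\qquad I\sim(2kr^{N-1}\Gamma)^{-1},\qquad\text{with}\quad r^{N-1}(KI'-K'I)=1.
\]
Take $R$ so large that $K$, $I$ and $k^2-\eta$ are positive on $[R,\infty)$. If $g\ge0$ is continuous and tends to zero, then
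\begin{equation}\label{T}
Tg(r):=K(r)\int_R^rIg\,s^{N-1}\dd s+I(r)\int_r^\infty Kg\,s^{N-1}\dd s
\end{equation}
tends to zero and solves $L(Tg)=g$. For a continuous $w\in H^1_{\rm loc}$ with $w\ge0$ and $w\to0$, the maximum principle in $\{r>R\}$ gives
\begin{align}
Lw\le g\quad&\Longrightarrow\quad w\le Tg+\frac{\max_{r=R}w}{K(R)}K,\label{up}\\
Lw\ge g\quad&\Longrightarrow\quad w\ge Tg-\frac{Tg(R)}{K(R)}K\quad\text{and}\quad w\ge\frac{\min_{r=R}w}{K(R)}K.\label{low}
\end{align}
If $J_i\ne\emptyset$, we set
\[
c:=\sum_{j\in J_i}\Phi_j^p,\qquad Z:=1+\int_1^rc\,\Gamma^{p-2}\dd s,\qquad h:=c\,\Phi^{p-1}.
\]
Then
\begin{equation}\label{ids}
\Phi=\Gamma Z^{\frac1{2-p}},\qquad h=\Phi\,\frac{Z'}Z=(2-p)\,\Gamma\,\big(Z^{\frac1{2-p}}\big)'.
\end{equation}

\begin{lemma}\label{profile}
$\Phi\sim Cr^a(\log r)^b\e^{-\gamma r}$ for some $C>0$, $a\in\R$ and $b\ge0$. If $J_i\ne\emptyset$, the following hold.
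\begin{itemize}
\item[$(i)$] $T(\e^{\eps r}h)\le C\e^{\eps r}\Phi$ for $0\le\eps\le\gamma/2$, with $C$ independent of $\eps$.
\item[$(ii)$] If $Z$ is unbounded, then $Th\sim\lambda\Phi$ with $\lambda:=\frac{2-p}{k+\gamma}$, and $\Phi/r^2=o(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $J_i=\emptyset$, then $\gamma=k$ and $\Phi=\Gamma$. Otherwise we argue by induction on $\gamma_i$. As $p\gamma_j=(2-p)\gamma$ for $j\in J_i$,
\[
Z'\sim Cr^{a'}(\log r)^{b'}\e^{(2-p)(k-\gamma)r},\qquad b'\ge0.
\]
If $\gamma<k$, then $Z\sim Z'/((2-p)(k-\gamma))$. If $\gamma=k$, then $Z\sim CrZ'$ for $a'>-1$, $Z\sim Cr(\log r)Z'$ for $a'=-1$, and $Z$ is bounded for $a'<-1$. This proves the first statement. It also shows that $h/\Phi\to(2-p)(k-\gamma)$, that $h\sim Cr^{a''}(\log r)^{b''}\e^{-\gamma r}$, and that $r^2h/\Phi\to\infty$ if $Z$ is unbounded.

For $g=\e^{\eps r}h$, the first term in \eqref{T} is at most $C\e^{\eps r}\Gamma\int_R^rh/\Gamma\le C\e^{\eps r}\Phi$ by \eqref{ids}, and the second is at most $C\e^{\eps r}h\le C\e^{\eps r}\Phi$. This proves $(i)$. If $Z$ is unbounded and $\eps=0$, the two terms are asymptotic to $\frac{2-p}{2k}\Phi$ and $\frac h{2k(k+\gamma)}$. Their sum is asymptotic to $\frac{2-p}{2k}\big(1+\frac{k-\gamma}{k+\gamma}\big)\Phi=\lambda\Phi$.
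\end{proof}

We denote by $G$ the Green function of $-\Delta+k^2$ in $\rn$. From its expression by Bessel functions,
\begin{equation}\label{green}
G=\e^{-kr}g_0(r),\qquad g_0\sim Cr^{-\frac{N-1}2},\qquad|g_0^{(n)}|\le C_nr^{-n}g_0\quad\text{for }r\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
We prove both parts by induction on $\gamma_i$. Let $w:=|u_i|$. If $\beta_{ij}>0$ and $j\notin J_i$, then $p\gamma_j+(p-1)\gamma>\gamma$. So, by Theorem \ref{thm1}$(a)$ and \eqref{kato}, there is $\delta>0$ with
\begin{equation}\label{main}
L_-w\le\sum_{j\in J_i}\beta_{ij}|u_j|^pw^{p-1}+C\e^{-(\gamma+\delta)r}\qquad\text{for }r>R.
\end{equation}

$(a)$ By \eqref{T}, $T(\e^{-(\gamma+\delta)r})\le C\Phi$, both if $\gamma=k$ and if $\gamma<k$. If $J_i=\emptyset$, we conclude by \eqref{up}. Otherwise, $M_\eps:=\sup_{r\ge R}\e^{-\eps r}w/\Phi$ is finite for $0<\eps\le\gamma/2$, by Theorem \ref{thm1}$(a)$. By the induction hypothesis, the sum in \eqref{main} is at most $CM_\eps^{p-1}\e^{\eps r}h$. Now \eqref{up} and Lemma \ref{profile}$(i)$ give $M_\eps\le C+CM_\eps^{p-1}$, with $C$ independent of $\eps$. As $p-1<1$, $M_\eps$ stays bounded as $\eps\to0$, and $(a)$ follows.

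$(b)$ Enlarging $\eta$ to absorb $|\beta_{ii}|w^{2p-2}$, we have
\begin{equation}\label{main2}
L_+w\ge\sum_{j\in J_i}\beta_{ij}u_j^pw^{p-1}\ge0\qquad\text{for }r>R.
\end{equation}
By \eqref{low}, $w\ge m_0\Gamma$ for some $m_0\in(0,1]$.

Assume first that $J_i=\emptyset$ or that $Z$ is bounded. Then $\gamma=k$ and $\Phi/\Gamma$ has a positive finite limit. By $(a)$ and $(H_3)$, $F:=-\Delta u_i+k^2u_i$ satisfies $|F|\le\Gamma\eta_1(r)$ for $r\ge1$, with $\eta_1$ integrable. We have $u_i=G*F$. By \eqref{green}, $G*(F1_{\{r\le\rho\}})/\Gamma$ converges uniformly, as $r\to\infty$, to a continuous function on $\sn$. For a radial function supported in $\{r\ge R\}$, convolution with $G$ is given by \eqref{T}, with $K$ and $I$ the Bessel solutions. Therefore $|G*(F1_{\{r>\rho\}})|\le C\Gamma\int_\rho^\infty\eta_1$ for $r\ge\rho\ge R$, with $C$ independent of $\rho$. Letting $\rho\to\infty$, we see that $w/\Gamma$ converges uniformly to a continuous function, which is at least $m_0$.

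Assume now that $Z$ is unbounded. By the induction hypothesis and Lemma \ref{profile},
\begin{equation}\label{Bdef}
\sum_{j\in J_i}\beta_{ij}u_j^p=c(r)\big(B(\theta)+o(1)\big),
\end{equation}
with $B$ continuous and positive. Suppose that $w\ge m\Gamma Z^t$ for $r\ge R$, where $0<m\le1$ and $0\le t\le\frac1{2-p}$. Then $L_+w\ge c_0m^{p-1}h_t$, where $c_0>0$ and $h_t:=\Gamma Z'Z^{t(p-1)}\le h$. Set $t':=1+t(p-1)$. The first term in \eqref{T} gives $Th_t\ge c_1\Gamma Z^{t'}-C\Gamma$, and $Th_t(R)\le Th(R)$. Using \eqref{low} and $w\ge m_0\Gamma$, we obtain
\[
w\ge c_2m^{p-1}\Gamma Z^{t'}\qquad\text{for }r\ge R,
\]
with $c_2\in(0,1]$ independent of $m$ and $t$. Iterating from $(m,t)=(m_0,0)$ yields $w\ge c_2^{1/(2-p)}\Phi$.

Set $\Theta:=(\lambda B)^{1/(2-p)}$ and $M:=\limsup_{|x|\to\infty}w/(\Theta\Phi)\in(0,\infty)$. Given $\eps>0$, choose a smooth function $P$ on $\sn$ with
\[
1+\eps\le\frac{P}{M^{p-1}B\Theta^{p-1}}\le1+2\eps.
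\]
By Lemma \ref{profile}$(ii)$, $L_-(P\,Th)=(P+o(1))h$. By \eqref{main} and \eqref{Bdef}, $L_-w\le L_-(P\,Th)$ for large $r$. Hence $w\le P\,Th+CK$ for large $r$. Since $K=o(\Phi)$ and $\lambda B\Theta^{p-2}=1$, we get $M\le(1+2\eps)M^{p-1}$. Thus $M\le1$. The same argument with \eqref{main2} shows that the lower limit $m$, which is positive, satisfies $m\ge m^{p-1}$. So $m\ge1$, and $w/\Phi\to\Theta$ uniformly.
\end{proof}

\section{Optimality of the exponents}\label{sec3}

We use the method of sub- and supersolutions in the following form.

\begin{lemma}\label{subsuper}
In $\{r\ge R\}$, let $V_a$ be radial, bounded, Lipschitz and positive. Let $0\le\uu_a\le\ou_a$ be radial, with $\uu_a$ locally Lipschitz and $\ou_a$ smooth, positive and exponentially decaying. Assume that, in the sense of distributions and for all $a$,
\begin{align}
-\Delta\ou_a+V_a\ou_a&\ge\sum_b\beta_{ab}^+\ou_b^{\,p}\,\ou_a^{\,p-1},\label{super}\\
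-\Delta\uu_a+V_a\uu_a&\le\sum_b\big(\beta_{ab}^+\uu_b^p-\beta_{ab}^-\ou_b^{\,p}\big)\uu_a^{p-1}.\label{sub}
\end{align}
Then the $V_a$ have bounded H\"older continuous extensions to $\rn$ for which \eqref{sys} has a solution with $u_a>0$ for $r\le R$ and $\uu_a\le u_a\le\ou_a$ for $r\ge R$.
\end{lemma}

\begin{proof}
Write $\tilde u_a:=\min\{\max\{u_a,\uu_a\},\ou_a\}$. By Schauder's fixed point theorem, the system $-\Delta u_a+V_au_a=\sum_b\beta_{ab}\tilde u_b^p\tilde u_a^{p-1}$ has a radial solution in $\{R<r<n\}$ with boundary values $\ou_a$. Where $u_a>\ou_a$, its right-hand side is at most that of \eqref{super}. Where $u_a<\uu_a$, it is at least that of \eqref{sub}. By the maximum principle, $\uu_a\le u_a\le\ou_a$.

Letting $n\to\infty$ along a subsequence, we get a solution in $\{r\ge R\}$ between the same bounds. It is $C^{2,\alpha}$ up to the boundary, and it decays exponentially together with its gradient. As $u_a=\ou_a>0$ for $r=R$, it has a $C^{2,\alpha}$ extension that is positive for $r\le R$. There we define $V_a:=(\Delta u_a+f_a)/u_a$.
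\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}$(b)$]
If $\gamma_i=k_i$, take $u_i:=\exp(-(k_i+\frac\eps2)\sqrt{1+r^2})$ and $V_i:=(\Delta u_i+f_i)/u_i$, with $u_j:=0$ and $V_j:=\sigma_j$ for $j\ne i$.

Let $\gamma_i<k_i$, so that $p<2$. Take a minimizing chain in \eqref{gamma} and relabel it $0,\ldots,m$. By minimality, its indices are distinct and
\begin{equation}\label{chain}
\gamma_i=\kappa^mk_0,\qquad\beta_{a,a-1}>0,\qquad\beta_{ab}\le0\quad\text{if }b<a-1.
\end{equation}
Outside the chain we again set $u_j:=0$ and $V_j:=\sigma_j$. From now on, $a,b\in\{0,\ldots,m\}$.

\smallskip
\emph{Step 1. The order of the components.} Fix a smooth nondecreasing function $\vartheta$ with $\vartheta(t)=0$ for $t\le\frac13$, $0<\vartheta(t)<t$ for $\frac13<t<\frac23$, and $\vartheta(t)=t$ for $t\ge\frac23$. Set $\lambda_a(s):=a+\vartheta(s-a)$. Then $\max\{a,s-\frac23\}\le\lambda_a(s)\le\max\{a,s\}$, and so
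\begin{equation}\label{o1}
\lambda_a\le\lambda_b+1\quad\text{if }b\ge a-1,\qquad\lambda_0\le\lambda_b+\tfrac23\quad\text{for all }b.
\end{equation}
For $a\ge1$ and $t:=s-a$ we also have
\begin{align}
\lambda_a&=\lambda_{a-1}+1&&\text{if }t\le-\tfrac23,\label{o2}\\
\lambda_{a-1}&<\lambda_b\quad\text{for all }b\ne a-1&&\text{if }-1<t<-\tfrac13,\label{o3}\\
\lambda_a&<\lambda_b+1\quad\text{for all }b&&\text{if }t>-\tfrac23.\label{o4}
\end{align}
Indeed, \eqref{o2} is immediate, and in the range of \eqref{o3} we have $\lambda_{a-1}<s\le\lambda_b$. For $-\frac23<t<-\frac13$, \eqref{o4} follows from \eqref{o3}, since $\lambda_a=a$ and $\lambda_{a-1}>a-1$. For $t\ge-\frac13$, we have $\lambda_b+1\ge s+\frac13\ge\max\{a,s\}$. The last inequality is strict unless $t=-\frac13$, and in that case $\lambda_b\ge s$ for all $b$.

\smallskip
\emph{Step 2. The supersolutions and the potentials.} For $s\in[-1,m+2]$ set
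\[
g_a(s):=(k_0+\eps(s+2))\,\kappa^{\lambda_a(s)}.
\]
Then $g_a\ge k_0+\eps$ and $g_a'\ge\eps$. Choose $\eps'>0$ and $M$ with $\eps'\max_{a,s}g_a'\le\frac\eps2$ and $M\eps\ge1+\max_ak_a$. Let $S:\R\to[-1,m+2]$ be a smooth periodic function with $S'\ge-\eps'$ which, once in each period, increases linearly from $0$ to $m+1$ with slope $M$. We put $s=S(\log r)$ and call the corresponding intervals of $r$ the \emph{sweeps}. Define
\[
\psi_a(r):=r\,g_a(S(\log r)),\qquad\ou_a:=\e^{-\psi_a},\qquad\pi_{ab}:=\ou_b^{\,p}\,\ou_a^{\,p-2}=\e^{-(2-p)(\kappa\psi_b-\psi_a)}.
\]
The derivative $\psi_a'=g_a+g_a'S'$ is a smooth periodic function of $\log r$. It satisfies $\psi_a'\ge k_0+\frac\eps2$ everywhere, and $\psi_a'\ge k_a+1$ on the sweeps. In particular, $\Delta\ou_a/\ou_a=(\psi_a')^2+O(1/r)$.

By \eqref{chain} and \eqref{o1}, $\omega_a:=\sum_b\beta_{ab}^+\pi_{ab}$ is bounded and Lipschitz. Let $\chi_0:=0$. For $a\ge1$, let $\chi_a\ge0$ be a smooth periodic function of $\log r$ that vanishes on the sweeps and equals $1$ where $\psi_a'\le k_a+\frac12$. Set
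\[
V_a:=\Delta\ou_a/\ou_a+\omega_a+\sigma_a\chi_a.
\]
For large $r$, these potentials are bounded and Lipschitz, $V_a\ge\sigma_a$, and \eqref{super} holds.

\smallskip
\emph{Step 3. The subsolutions.} We look for $\uu_a=z_a\ou_a$, with $0\le z_a\le1$ and $\chi_az_a=0$. Then \eqref{sub} reads
\begin{equation}\label{z}
D_az_a+\omega_az_a\le\sum_b(\beta_{ab}^+z_b^p-\beta_{ab}^-)\,\pi_{ab}\,z_a^{p-1},\qquad D_az:=-\Delta z+2\psi_a'z'.
\end{equation}
Take $z_0:=\frac12+\frac1r$. For large $r$ we have $D_0z_0\le-k_0r^{-2}$, while every $\pi_{0b}$ is exponentially small in $r$, by \eqref{o1}. So \eqref{z} holds for $a=0$.

Fix a continuous function $\zeta:\R\to[0,2]$, of class $C^2$ on $(-\infty,1)$ and positive exactly on $(-\frac56,1)$, with $\zeta(t)=1-t$ on $[-\frac23,1]$. We also require $\zeta(t)=(t+\frac56)^n$ just to the right of $-\frac56$, where $n\ge\frac2{2-p}$. Then $|\zeta'|+|\zeta''|\le C\zeta^{p-1}$ on $[-\frac56,-\frac23]$. Let $\delta_0:=1$ and choose successively $\delta_a\in(0,\frac12]$ with $(2\delta_a)^{2-p}\le\frac18(\delta_{a-1}/2)^p$. For $a\ge1$, define $z_a:=\delta_a\zeta(t)$ on the sweeps, where $t=s-a$, and $z_a:=0$ elsewhere. The corner at $t=1$ is convex, so it has the right sign in \eqref{z}. As $\mathrm dt/\mathrm dr=M/r$, for large $r$ we have
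\begin{equation}\label{Dz}
D_az_a\le\frac Cr\,z_a^{p-1}\quad\text{if }-\tfrac56\le t\le-\tfrac23,\qquad D_az_a\le-\frac{c_0}r\quad\text{if }-\tfrac23\le t<1,
\end{equation}
with $c_0>0$. On $-\frac12\le t<1$, all the $\pi_{ab}$ are exponentially small by \eqref{o4}, and \eqref{z} follows.

Let $-\frac56\le t\le-\frac12$. Here $z_{a-1}\ge\delta_{a-1}/2$ and, by \eqref{o3}, $\pi_{ab}/\pi_{a,a-1}$ is exponentially small for $b\ne a-1$. Set $\nu:=\beta_{a,a-1}(\delta_{a-1}/2)^p$. For large $r$, the right-hand side of \eqref{z} is at least $\frac\nu2\pi_{a,a-1}z_a^{p-1}$, whereas
\[
\omega_az_a\le2\beta_{a,a-1}\pi_{a,a-1}z_a\le\tfrac\nu4\pi_{a,a-1}z_a^{p-1}.
\]
Since $\pi_{a,a-1}=1$ for $t\le-\frac23$ by \eqref{o2}, inequality \eqref{z} follows from \eqref{Dz}.

\smallskip
Lemma \ref{subsuper}, with $R$ large, now gives a solution. At the radius of each sweep where $s=m$,
\[
u_m\ge\delta_m\exp\big(-(k_0+(m+2)\eps)\kappa^mr\big).
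\]
Hence $\mu(u_m)\le\gamma_i+(m+2)\kappa^m\eps$. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Far fields and compactly supported components}\label{sec4}

In this section $N\ge2$. The far field formula in the next lemma is classical \cite{GNN}. The division argument is the one used in Rellich type theorems; see \cite{Ho}. Let $\Sigma:=\{\frac34\le|\xi|\le\frac54\}$.

\begin{lemma}\label{far}
Let $k>0$, and assume that $w\in H^1(\rn)$ and $F:=-\Delta w+k^2w$ are bounded, with $\mu(w)<\mu(F)$. Then $\mu(w)=k$, and the real analytic function $Y(\xi):=\int\e^{ky\cdot\xi/|\xi|}F(y)\dd y$ is not identically zero. Moreover, there are $\delta>0$ and $Y_R\in C^\infty(\Sigma)$ such that, as $R\to\infty$,
\begin{equation}\label{exp}
\frac{w(R\xi)}{G(R\xi)}=Y_R(\xi)+O(\e^{-\delta R})\quad\text{on }\Sigma,\qquad Y_R\to Y\quad\text{in }C^n(\Sigma)\text{ for every }n.
\end{equation}
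\end{lemma}

\begin{proof}
Fix $b$ with $\mu(w)<b<\mu(F)$. As $w=G*F$, we have $\mu(w)\ge\min\{k,b\}$. Hence $k\le\mu(w)<b$. Define
\[
Y_R(\xi):=\int_{|y|<R/2}\frac{G(R\xi-y)}{G(R\xi)}F(y)\dd y.
\]
If $b-2\delta>k$, the omitted part of $G*F$ is at most $C\e^{-\delta R}\,G*\e^{-(b-2\delta)|\cdot|}\le C\e^{-\delta R}G$. Next,
\[
|R\xi|-|R\xi-y|=\frac{2\xi\cdot y-|y|^2/R}{|\xi|+|\xi-y/R|},
\]
and $|\xi-y/R|\ge\frac14$. Together with \eqref{green}, this shows that the $\xi$-derivatives of order $n$ of the kernel are bounded by $C_n(1+|y|)^n\e^{k|y|}$. The kernel converges pointwise to $\e^{ky\cdot\xi/|\xi|}$. So $Y_R$ is bounded in every $C^n(\Sigma)$ and converges to $Y$, which proves \eqref{exp}.

Suppose that $Y\equiv0$. The Fourier transform $\widehat F$ is holomorphic in the tube $\{|\operatorname{Im}\zeta|<b\}$ and vanishes on $\mathrm ik\sn$. The zero set of $\zeta\cdot\zeta+k^2$ in the tube is
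\[
\{\xi+\mathrm i\omega:\ \xi\cdot\omega=0,\ |\omega|^2=k^2+|\xi|^2<b^2\}.
\]
This is a connected complex hypersurface on which the gradient of $\zeta\cdot\zeta$ does not vanish. It contains $\mathrm ik\sn$ as a totally real submanifold of maximal dimension, so $\widehat F$ vanishes on all of it. Therefore $\widehat w=\widehat F/(\zeta\cdot\zeta+k^2)$ extends holomorphically to the tube. Its $L^2$ norms on $\rn+\mathrm i\omega$ are bounded for $|\omega|\le b'<b$, because the denominator is large for large $|\xi|$. By the Paley--Wiener theorem, $\e^{b'r}w\in L^2$ for all $b'<b$, and interior estimates give $\mu(w)\ge b$. This contradiction shows that $Y\not\equiv0$. Then $\mu(w)=k$ by \eqref{exp}.
\end{proof}

The next lemma uses Kato's method \cite{Ka}. In the setting of local unique continuation, the favorable sign of a sublinear term was exploited in \cite{SW,Ru}.

\begin{lemma}\label{rellich}
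Let $w\in C^1\cap W^{2,2}_{\rm loc}$ be bounded.
\begin{itemize}
\item[$(i)$] If $w$ is vector valued, $|\Delta w-Dw|\le\Lambda|w|/(1+r)$ in $\rn$ for a constant diagonal matrix $D$, and $\mu(w)=\infty$, then $w\equiv0$.
\item[$(ii)$] Let $p<2$, $D\in\R$ and $\mu_0>0$. Assume that $w$ is scalar and $-\Delta w+Dw=c(x)|w|^{p-2}w$ near infinity, where $c>0$ is of class $C^1$ and $\partial_r\log c\to-p\mu_0$ as $|x|\to\infty$. If $\mu(w)>\kappa\mu_0$, then $w$ has compact support.
\end{itemize}
\end{lemma}

\begin{proof}
Write the equation as $\Delta w-Dw+c|w|^{p-2}w=g$, with $c=0$ in $(i)$ and $g=0$ in $(ii)$. In $(i)$, fix $\tau>0$ with $\tau^2\ge D$. In $(ii)$, we have $c=\e^{-(p\mu_0+o(1))r}$, and we fix $\tau$ with
\[
\kappa\mu_0<\tau<\min\big\{\mu(w),\ \tfrac p2(\mu_0+\mu(w)),\ p\mu_0+(p-1)\mu(w)\big\}.
\]
For $n\ge0$ set $\rho:=r^{n+\frac{N-1}2}\e^{\tau r}$, $v:=\rho w$ and $q:=r^2c\rho^{2-p}$. In polar coordinates, with $'=\partial_r$,
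\[
r^2v''-2r(\tau r+n)v'+\Delta_{\sn}v+Qv+q|v|^{p-2}v=r^2\rho g,
\]
where $Q:=(\tau r+n)^2+n-\frac{(N-1)(N-3)}4-r^2D$. The function
\[
E(r):=\int_{\sn}\Big(r^2|v'|^2-|\nabla_\theta v|^2+Qv\cdot v+\tfrac2p\,q|v|^p\Big)
\]
is locally absolutely continuous, and
\[
E'\ge\int_{\sn}\Big(4\tau r^2|v'|^2+2r^2\rho\,g\cdot v'+\big(2\tau n+2r(\tau^2-D)\big)v\cdot v+\tfrac2p\,q'|v|^p\Big).
\]
In $(i)$, $2r^2\rho|g||v'|\le4\tau r^2|v'|^2+\frac{\Lambda^2}{4\tau}|v|^2$. So $E'\ge0$ for all $r>R_0:=0$ when $n$ is large. In $(ii)$, the inequalities $(2-p)\tau>p\mu_0$ and $(2-p)\mu(w)>p\mu_0$ give $q'\ge\eps q$ and $q|v|^p\ge r^2v^2$ for large $r$, for some $\eps>0$ and uniformly in $n$. So $E'\ge0$ for $r>R_0$, with $R_0$ independent of $n$.

In both cases, the choice of $\tau$ and the interior gradient estimate give $E(r)\to0$ as $r\to\infty$. Hence, for each fixed $r>R_0$ and all large $n$,
\[
0\ge\rho^{-2}E(r)\ge(n^2-C(r))\int_{\sn}|w(r\theta)|^2-\int_{\sn}|\nabla_\theta w(r\theta)|^2.
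\]
Letting $n\to\infty$, we get $w=0$ on $\{|x|=r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}$(a)$ and $(b)$]
By Theorem \ref{thm1}, $\mu_*>0$. As $|f_i|\le C|\bu|^{2p-1}$, Lemma \ref{rellich}$(i)$ applies to $\bu$ with $D=\operatorname{diag}(\sigma_i)$, and it shows that $\mu_*<\infty$. If $p\ge2$, then $|f_i|\le C|\bu|^{2p-2}|u_i|$, and the same lemma gives $\mu(u_i)<\infty$ whenever $u_i\not\equiv0$.

The function $F_i:=-\Delta u_i+\sigma_iu_i$ is bounded and equals $f_i$ near infinity. So $\mu(F_i)\ge p\mu_*+(p-1)\mu(u_i)$, and this exceeds $\mu(u_i)$ if $\mu(u_i)<\kappa\mu_*$. Lemma \ref{far} now gives $(b)$. Applying $(b)$ to the components with $\mu(u_i)=\mu_*$ gives $(a)$, with $A_j=0$ for the other components.
\end{proof}

Let $H(x,s)$ denote the square root of the mean value of $|\bu|^2$ over $B_s(x)$.

\begin{lemma}\label{doubling}
Under the hypotheses of Theorem \ref{thm3}, there is $D_0\ge1$ such that, for each fixed $s\in(0,1]$,
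\[
H(x,s)\le D_0H(x,s/2)\quad\text{for large }|x|,\qquad H(x,s)\ge\e^{-(\mu_*+o(1))|x|}\quad\text{as }|x|\to\infty.
\]
\end{lemma}

\begin{proof}
Take $k=\mu_*$. Then \eqref{exp} holds for the vector $\bu$, with vector valued $Y_R$ and $Y$, whose $i$-th components are zero if $\mu(u_i)>\mu_*$. The function $Y$ is real analytic and nontrivial on the connected set $\rn\smallsetminus\{0\}$. By compactness, there is $d$ such that $\sum_{|\alpha|\le d}|\partial^\alpha Y|>0$ on $\sn$. Taking $R=|x|$ and expanding $Y_R$ at $x/R$, we get
\[
\bu(x+y)=G(x+y)\big(P_x(y)+O(R^{-d-1})\big)\qquad\text{for }|y|\le1.
\]
Here $P_x$ is a vector polynomial of degree at most $d$, and one of its coefficients has size at least $c_0R^{-d}$, with $c_0>0$ independent of $x$. For fixed $s$ and large $R$, the error is therefore negligible in $L^2(B_{s/2}(0))$ and in $L^2(B_s(0))$. Polynomials of degree at most $d$ have a doubling constant independent of $s$, and $G(x+y)$ is comparable to $G(x)$. Both claims follow.
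\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}$(c)$]
Set $c:=\sum_j\beta_{ij}|u_j|^p$, $B:=\sum_j\beta_{ij}|A_j|^p$ and $\Gamma_*:=r^{-\frac{N-1}2}\e^{-\mu_*r}$. By part $(a)$, $c=\Gamma_*^p(B(\theta)+o(1))$. Note also that $|\Delta\bu|\le\Lambda|\bu|$ in $\rn$ for some $\Lambda$.

Suppose that $B>0$ on $\sn$. As $|x|\to\infty$, the functions $y\mapsto\bu(x+y)/\Gamma_*(|x|)$ are bounded in $C^{1,\alpha}(B_1(0))$, and they differ by $o(1)$ from $\bA(\theta)\e^{-\mu_*\theta\cdot y}$, where $\theta=x/|x|$. So $\partial_r\bu=\Gamma_*(-\mu_*\bA+o(1))$. Since $t\mapsto|t|^p$ is of class $C^1$, it follows that $\partial_r\log c\to-p\mu_*$. We conclude by Lemma \ref{rellich}$(ii)$.

In the remaining cases, $B<0$ on $\sn$ or $\beta_{ij}<0$ for all $j\ne i$. Either way, $c\le-c_0|\bu|^p+C|u_i|^p$ near infinity, with $c_0>0$. As $C|u_i|^{2p-2}\le\sigma_i$ near infinity, \eqref{kato} gives
\[
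\Delta|u_i|\ge c_0|\bu|^p|u_i|^{p-1}\qquad\text{for large }|x|.
\]
Let $\eps$ be given by Lemma \ref{dead} for the constant $D_0$ of Lemma \ref{doubling}. Fix $s\in(0,1]$ with $\Lambda s^2\le\eps$, and $\alpha\in(\kappa\mu_*,\mu(u_i))$. For large $|x|$ and $|y|<1$, set
\[
U(y):=\frac{\bu(x+sy)}{H(x,s)},\qquad w(y):=\e^{\alpha|x|}|u_i(x+sy)|\le1.
\]
Then $|\Delta U|\le\eps|U|$ and
\[
\Delta w\ge c_0s^2\e^{(2-p)\alpha|x|}H(x,s)^p\,|U|^pw^{p-1}.
\]
The coefficient of $|U|^pw^{p-1}$ tends to infinity with $|x|$, by Lemma \ref{doubling} and because $(2-p)\alpha>p\mu_*$. Lemma \ref{dead} gives $u_i(x)=0$ for all large $|x|$.
\end{proof}

We finish with some illustrations.

\begin{examples}\label{ex}
$(a)$ Let $\ell=2$, $p<2$, $\beta_{21}>0$ and $k_1\le k_2$, and set $\nu:=(N-1)(p-1)$. Then $\Phi_1=\Gamma_1$ and, up to an asymptotically constant factor, $\Phi_2$ equals
\[
\begin{cases}
\Gamma_2&\text{if }k_2<\kappa k_1,\text{ or if }k_2=\kappa k_1\text{ and }\nu>1,\\
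\Gamma_2\,(\log r)^{\frac1{2-p}}&\text{if }k_2=\kappa k_1\text{ and }\nu=1,\\
\Gamma_2\,r^{\frac{1-\nu}{2-p}}&\text{if }k_2=\kappa k_1\text{ and }\nu<1,\\
\Gamma_1^\kappa&\text{if }k_2>\kappa k_1.
\end{cases}
\]

$(b)$ Solutions as in Theorem \ref{thm2}$(b)$ exist for every cooperative matrix and every $(\sigma_j)$, for suitable potentials satisfying $(H_4)$. Apply Lemma \ref{subsuper} with $V_j=\sigma_j$, $\uu_j=0$, $\ou_j=\e^{-\alpha r}$, $0<\alpha<\min_jk_j$ and $R$ large. The components are positive by the strong maximum principle.

$(c)$ Let $N\ge2$, $\ell=2$, $p<2$, $\beta_{12},\beta_{21}<0$ and $k_2>\kappa k_1$. Choose $\alpha<k_1<\alpha'<\kappa\alpha$ and $\kappa\alpha'<\alpha''<k_2$. For $R$ large, Lemma \ref{subsuper} applies with $V_j=\sigma_j$, $\ou_1=\e^{-\alpha r}$, $\uu_1=\e^{-\alpha'r}$, $\ou_2=\e^{-\alpha''r}$ and $\uu_2=0$. The resulting solution has $u_1>0$, $u_2\not\equiv0$ and $\mu(u_2)\ge k_2>\kappa\mu_*$. So $u_2$ has compact support.
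\end{examples}

\begin{remark}
Two questions are not settled here. For mixed couplings, we have proved that the exponent $\gamma_i$ is optimal, but not that the power and logarithmic factors in $\Phi_i$ are. Also, we do not know whether Theorem \ref{thm3}$(c)$ holds when $\beta_{ij}>0$ for some $j\ne i$ and $\sum_j\beta_{ij}|A_j|^p$ has zeros.
\end{remark}

\appendix
\section{A dead core lemma}

For a function $U$ on $B_1=B_1(0)$, let $H(s)$ be the square root of the mean value of $|U|^2$ over $B_s$. The doubling property is propagated to small scales by the well known compactness argument for three ball inequalities with a noninteger exponent; compare \cite{Si}.

\begin{lemma}\label{dead}
Let $1<p<2$ and $D_0\ge1$. There is $\eps>0$ with the following property. Let $U\in W^{2,2}(B_1;\R^\ell)$ and let $w:B_1\to[0,1]$ be continuous. If
\[
|\Delta U|\le\eps|U|,\qquad H(1)=1\le D_0H(\tfrac12),\qquad\Delta w\ge\eps^{-1}|U|^pw^{p-1}\quad\text{in }B_1,
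\]
then $w(0)=0$.
\end{lemma}

\begin{proof}
Enlarging $D_0$, we may assume that $D_0=2^{n+1/2}$ with $n\in\mathbb N$. Set $\theta:=(4D_0^p)^{-1/(2-p)}<1$. We claim that, if $\eps$ is small enough,
\begin{equation}\label{step}
H(\tfrac12)\le D_0H(\tfrac14)\qquad\text{and}\qquad w\le\theta\quad\text{in }B_{1/2}.
\end{equation}
Otherwise, there are counterexamples $(U_j,w_j)$ with $\eps_j\to0$. Along a subsequence, $U_j\to U$ weakly in $L^2(B_1)$ and strongly in $L^2_{\rm loc}(B_1)$. The limit is harmonic, and it satisfies $H(1)\le1\le D_0H(\frac12)$. In particular, $U\ne0$ almost everywhere.

Suppose that the first inequality in \eqref{step} fails along the sequence. Then the limit satisfies $H(\frac12)\ge D_0H(\frac14)$, so $H(1)H(\frac14)\le H(\frac12)^2$. For a harmonic function, $H(s)^2=\sum_{l\ge0}a_ls^{2l}$ with $a_l\ge0$. By the equality case of the Cauchy--Schwarz inequality, exactly one $a_l$ is nonzero. Then $2^l\le D_0\le2^l$, which is impossible.

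Next, testing the inequality for $w_j$ with a cutoff function gives $\int_{B_{3/4}}|U_j|^pw_j^{p-1}\le C\eps_j$. Hence $w_j\to0$ in measure in $B_{3/4}$. As $w_j$ is subharmonic and $0\le w_j\le1$, the mean value inequality gives $w_j\to0$ uniformly in $B_{1/2}$. This proves \eqref{step}.

By \eqref{step} and the choice of $\theta$, the functions $U(\cdot/2)/H(\frac12)$ and $w(\cdot/2)/\theta$ satisfy the hypotheses of the lemma with the same $\eps$ and $D_0$. Iterating, we get $w(0)\le\theta^j$ for every $j$.
\end{proof}

\end{document}
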